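\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\bR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RSS}{\operatorname{RSS}}
\newcommand{\MDL}{\operatorname{MDL}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ind}{\mathbf{1}}

\title{On minimum description length image segmentation:\\ sharp noise conditions and rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum description length (MDL) criterion segments a noisy image by penalizing the number, areas and perimeters of its regions. Aue and Lee (2011) stated that it is consistent for Gaussian noise, a bounded number of regions and regions of macroscopic size. This paper determines what is needed of the noise. When the candidate regions are macroscopic and have regular boundaries, MDL recovers a fixed nonconstant image with Lipschitz boundaries under i.i.d.\ noise if and only if $t^{4/3}P(|\eps|>t)\to0$. In particular, the variance may be infinite. If it is finite, the proportion of misclassified pixels among $n$ is of the minimax order $n^{-1/2}$, no bound on the number of regions is required, and candidate regions may have any width of larger order than $n^{1/3}$ pixels. The exponent $1/3$ is optimal. For Gaussian noise, connectedness of the candidate regions already gives the mean squared error $O(n^{-1/2})$. Counterexamples show that some restriction on shapes is indispensable, and that the Bayesian information criterion is inconsistent over the candidates allowed by Aue and Lee.
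\end{abstract}

\section{Introduction}

To segment an image is to divide its pixels into regions of roughly constant gray value. If the image is modeled as a piecewise constant function observed with noise, then the number and the shapes of the regions must be selected from the data. The minimum description length (MDL) principle is a popular way of doing so; see Leclerc (1989), Zhu and Yuille (1996) and Lee (2000).

Aue and Lee (2011) studied the criterion of Lee (2000). Their main result, Theorem~3.2, states that MDL recovers the number of regions and their boundaries if the noise is Gaussian, the number of regions has a known bound, and every candidate region contains a ball of fixed radius. No rate is given. They describe the Gaussian assumption as hard to remove, because their argument follows Yao (1988) in using sharp Gaussian tail estimates.

Later work has mostly treated univariate data [Davis and Yau (2013)], special shapes, or penalties with tuning constants. Demaret et al.\ (2013) consider restricted families such as wedgelets, while Madrid Padilla, Yu and Rinaldo (2021) and Bonnerjee, Karmakar and Michailidis (2026) consider rectangles. For general shapes, with noise level $\sigma$, boundary length $L$ and smallest jump $\Delta$, Fan and Guan (2018) bound the squared error by a multiple of $\sigma^2L\ln n$. Yu, Madrid Padilla and Rinaldo (2022) bound the number of misclassified pixels by a multiple of $\sigma^2L\ln n/\Delta^2$ when there are known to be two regions. Wang and Zheng (2025) estimate an unknown number of irregular regions, with an error that is optimal up to a logarithm. These three papers assume Gaussian or sub-Gaussian noise. The benchmark for a single Lipschitz boundary is an error proportion of $n^{-1/2}$ [Korostelev and Tsybakov (1993)], and heavy tails can slow least squares down [Han and Wellner (2019)].

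The goal of this paper is to find the exact condition on the noise under which MDL segmentation is consistent, and its exact rate. The condition turns out to be weaker than a finite moment of order $4/3$, and a finite variance is enough for the benchmark rate, with no logarithmic loss and an unknown number of regions. We do restrict the shapes of the candidate regions. A restriction cannot be avoided: we show that the ball condition alone does not give consistency, even for Gaussian noise.

Section~2 contains background material and Section~3 the main results. Section~4 lists what remains open. All proofs are in the Appendix.

\section{Background}

Let $n=N^2$ and $\Xi=\{1,\ldots,N\}^2$. A pixel is a point of $\Xi$, identified when convenient with the closed unit square centered there. Distances between pixels are taken in the maximum norm, and $B(x,t)$ is the set of pixels within distance $t$ of $x$. A segmentation $\bR=(R_1,\ldots,R_m)$ is a partition of $\Xi$ into nonempty regions. A \emph{boundary edge} is a common side of two pixels in different regions, and $L(\bR)$ is the number of boundary edges. A region is \emph{edge-connected} if it is connected through common sides of its pixels.

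We observe
\[
y_i=f_i+\eps_i,\qquad i\in\Xi,
\]
where $f$ equals $\mu_j$ on the $j$th region of the true segmentation $\bR^0=(R^0_1,\ldots,R^0_{m^0})$. Let $\RSS(\bR)$ be the residual sum of squares after fitting a mean to each region of $\bR$. Up to an additive constant, the criterion of Lee (2000) and Aue and Lee (2011) is
\begin{equation}\label{mdl}
\MDL(\bR)=\pen(\bR)+\frac n2\ln\frac{\RSS(\bR)}n,\qquad
\pen(\bR)=m\ln n+L(\bR)\ln3+\frac12\sum_{\nu=1}^m\ln|R_\nu|.
\end{equation}
The Bayesian and Akaike information criteria (BIC and AIC) replace $\pen(\bR)$ by $m\ln n$ and $2m$.

Let $\hat\bR$ be any minimizer of \eqref{mdl} over a family of candidates, with $\hat m$ regions and fitted image $\hat f$. The family is called \emph{admissible} if it contains $\bR^0$ and is closed under merging two regions that share an edge. If $\hat m=m^0$, we put
\[
\err(\hat\bR)=\min\sum_j|\hat R_j\mathbin{\triangle}R_j^0|,
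\]
the minimum being over the numberings of $\hat\bR$. Otherwise $\err(\hat\bR)=\infty$.

Fix $\rho\in(0,1]$ and $K\ge12$, and let $r=r_n\le N$ be a positive integer. A segmentation is \emph{regular} if, for every region $A$, every $x\in A$ and every integer $1\le t\le r$:
\begin{itemize}
\item[(R1)] any two pixels of $A$ are joined by a chain in $A$ with steps of length at most $K$;
\item[(R2)] $|A\cap B(x,t)|\ge\rho t^2$;
\item[(R3)] at most $Kt$ boundary edges lie between pixels of $B(x,t)$.
\end{itemize}
Thus regions have no long filaments, and boundaries do not fill area. Corners and junctions are allowed. The scale $r$ plays the role of the radius in the ball condition, which corresponds to $r\asymp N$. Merging regions that share an edge preserves regularity.

We make two assumptions on the true image. The \emph{depth} of a pixel is its distance to the nearest point of $\mathbb Z^2$ outside its true region, and $C_0\ge3$ is a constant.
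\begin{itemize}
\item[(T1)] The gray values of two true regions within distance $r$ of each other differ by at least $\Delta>0$. If $m^0=1$, then $\Delta=\infty$.
\item[(T2)] For every $j$ and every integer $1\le t\le r/C_0$, there is a nonempty connected open subset $\Omega$ of the image square with the following properties. Every pixel that meets $\Omega$ belongs to $R_j^0$ and has depth greater than $t$. Every pixel of $R_j^0$ of depth greater than $C_0t$ is contained in $\Omega$. For every union of pixels $F$,
\begin{equation}\label{iso}
\operatorname{length}(\partial F\cap\Omega)\ge C_0^{-1}\min\{\operatorname{area}(\Omega\cap F),\operatorname{area}(\Omega\setminus F)\}^{1/2}.
\end{equation}
\end{itemize}
Assumption (T2) says that true regions have no bottlenecks. The image and $\Delta$ may depend on $n$.

The basic example is a \emph{Lipschitz image}. Here the unit square is divided into finitely many fixed connected domains with Lipschitz boundaries, carrying fixed gray values that differ whenever two closures meet. The square is scaled onto the union of the pixels, and each pixel is assigned to a domain whose closure contains its center. Lemma~\ref{lip} provides $\rho_0,K_0,\delta_0$ such that, for $\rho\le\rho_0$, $K\ge K_0$, $r\le\delta_0N$ and large $n$, the segmentation $\bR^0$ is regular, (T1) and (T2) hold, and $L(\bR^0)=O(\sqrt n)$. Such parameter values are understood whenever we speak of a Lipschitz image.

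\section{Main results}

\subsection{Consistency of MDL segmentation}

The first theorem needs neither independence nor moments. The noise enters only through its sample variance. Put
\[
s^2=\frac1n\sum_i(\eps_i-\bar\eps)^2,\qquad \Lambda=L(\bR^0)+\sqrt n .
\]

\begin{theorem}\label{main}
Let the candidates form an admissible family of regular segmentations, and assume (T1) and (T2). Let the noise be exchangeable, with $P(s>0)\to1$. If
\begin{equation}\label{cond}
\frac n{r^3}\to0\qquad\text{and}\qquad\frac{s^2\Lambda^2}{\Delta^2r^3}\stackrel P\to0,
\end{equation}
then $P(\hat m=m^0)\to1$ and $\err(\hat\bR)=O_P(s^2\Lambda/\Delta^2)$.
\end{theorem}

No bound on the number of regions is imposed, and $m^0$ may diverge. For example, with finite variance and fixed $\Delta$, the theorem covers a grid of $m^0=o(n^{1/5})$ equal squares. It also covers shrinking jumps: if $\Lambda\asymp r\asymp\sqrt n$ and the variance is finite, then $\Delta^2\sqrt n\to\infty$ suffices. For their class of shapes, Wang and Zheng (2025) require an additional factor $\ln^{1+\eta}n$ here. For a fixed image we obtain a necessary and sufficient condition.

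\begin{theorem}\label{iid}
Consider a Lipschitz image, an admissible family of regular segmentations and nondegenerate i.i.d.\ noise.
\begin{itemize}
\item[(a)] If the variance is finite and $r/n^{1/3}\to\infty$, then $P(\hat m=m^0)\to1$ and $\err(\hat\bR)/n=O_P(n^{-1/2})$.
\item[(b)] Let $m^0\ge2$ and $r=\lfloor\delta N\rfloor$ with $\delta>0$ fixed. If
\begin{equation}\label{tail}
t^{4/3}P(|\eps_1|>t)\to0\qquad(t\to\infty),
\end{equation}
then $P(\hat m=m^0)\to1$ and $\err(\hat\bR)/n\stackrel P\to0$. If \eqref{tail} fails, then $\limsup_nP(\hat m=1)>0$.
\end{itemize}
\end{theorem}

The exponent $4/3$ has a simple origin. Criterion \eqref{mdl} measures a gain in fit in units of $s^2$. A true boundary gains order $n/s^2$ and costs order $\sqrt n$, and $s^2=o_P(\sqrt n)$ is equivalent to \eqref{tail}. The substance of the theorem is that heavy tails cause no other failure. Both exponents in part (a) are optimal too.

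\begin{proposition}\label{opt}
(a) If $r/n^{1/3}\to0$, there is an i.i.d.\ noise law with finite variance such that, for the constant image and the family of all regular segmentations, $\limsup_nP(\hat m\ge2)\ge1/2$.

(b) For i.i.d.\ $N(0,\sigma^2)$ noise and $r\le N/4$, there is a class of regular two-region images, satisfying (T1) and (T2) with common constants and $\Lambda\le3\sqrt n$, over which every estimator of $R_1^0$ has worst-case expected error at least $P\{\eps_1>\Delta/2\}\sqrt n$ pixels.
\end{proposition}

Part (b) is the classical lower bound for a regular design; compare Korostelev and Tsybakov (1993). It rules out exact recovery of the boundaries over this class.

\subsection{Gaussian noise and irregular candidates}

For Gaussian noise the perimeter penalty can take over most of the work of the regularity conditions.

\begin{theorem}\label{gauss}
Let the noise be i.i.d.\ $N(0,\sigma^2)$, and let the candidates form an admissible family of segmentations with edge-connected regions.
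\begin{itemize}
\item[(a)] If the candidates have at most $n/400$ regions and $\pen(\bR^0)\le n$, then, for an absolute constant $C$ and with probability at least $1-Cn^{-0.98}$,
\[
\sigma^{-2}\|\hat f-f\|^2+L(\hat\bR)\le C\{L(\bR^0)+m^0\ln n+n^{1/50}\}.
\]
\item[(b)] Let the image be Lipschitz. Suppose that every candidate region contains a square of side $r=\lfloor\delta N\rfloor$ and satisfies (R2) for one fixed value $t=h$. There is a constant $C_1$, depending only on the true domains, $\delta$ and $\rho$, such that if $h\Delta^2\ge C_1\sigma^2$, then almost surely $\hat m=m^0$ and $\err(\hat\bR)\le C_1\sigma^2\sqrt n/\Delta^2$ for all large $n$.
\end{itemize}
\end{theorem}

Part (a) restricts neither the sizes nor the shapes of connected regions. Some bound on their number is needed, because $\RSS$ vanishes when $m=n$. Compared with the bound of Fan and Guan (2018), the factor $\ln n$ multiplies the number of regions instead of the boundary length, and $\sigma$ need not be known. Their estimator, unlike $\hat\bR$, is known to be computable in polynomial time.

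Condition (R2) is void for $h=1$. Part (b) therefore gives strong consistency, with a rate, under the ball condition and connectedness alone, once $\Delta/\sigma$ exceeds a constant. For any other signal-to-noise ratio it suffices to add (R2) at one scale that does not grow with $n$.

\subsection{The ball condition alone is not enough; BIC and AIC}

\begin{theorem}\label{neg}
Let the image be constant and the noise i.i.d.\ with mean zero. Let the candidates be all segmentations with at most $M\ge2$ regions, each containing a square of side $\lfloor\delta N\rfloor$. In each of the following cases, $P(\hat m\ge2)\to1$ for all small $\delta>0$.
\begin{itemize}
\item[(a)] The criterion is MDL and the noise is Gaussian.
\item[(b)] The criterion is MDL, regions must also be edge-connected, and the noise has a suitable bounded law.
\item[(c)] The criterion is BIC or AIC, regions must also be edge-connected, and the noise has any positive finite variance.
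\end{itemize}
\end{theorem}

By (a) and (c), the consistency statements of Aue and Lee (2011) for MDL and BIC need a further hypothesis on the candidates. The proof of their Lemma~A.6 uses a bound of order $\ln n$ on the reduction of $\RSS$, which holds for intervals but not for arbitrary planar sets. By (b), adding connectedness does not yield a distribution-free theorem, even for bounded noise.

\section{Concluding remarks}

Over regular segmentations, the untuned MDL criterion is consistent exactly under the tail condition \eqref{tail}, and it attains the minimax rate whenever the variance is finite. As in Aue and Lee (2011), the results concern exact minimizers.

Two questions remain. First, we have shown \eqref{cond} to be sharp only at the two ends of its range: for macroscopic regions, and, over the class of finite variance laws, for small regions. Second, we do not know whether Theorem~\ref{gauss}(b) holds with $h=1$ at every signal-to-noise ratio. One would have to exclude a thin branch of one region that cuts through another and then spreads along a true boundary. Our counting argument does not do this with the constant $\ln3$.

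\appendix
\section{Proofs}

We write $v(A)=\sum_{i\in A}v_i$ for a vector $v$. The letters $c,C$ denote positive constants that do not depend on $n$. For a power of two $h$, the \emph{cells} of side $h$ are the nonempty sets $\Xi\cap\{(ih,(i+1)h]\times(jh,(j+1)h]\}$ with integers $i,j$. The \emph{parent} of a cell is the cell of twice its side that contains it.

\subsection{Proof of Theorem \ref{main}}

We begin with a deterministic lemma, which will also be used for Theorem~\ref{gauss}.

\begin{lemma}\label{merge}
Assume (T1) and (T2), and let the candidates form an admissible family satisfying (R1). Write $y=f+\xi$ and $d=\hat f-f$, and put $u^2=\|\xi\|^2/n$ and $\eta=(12C_0)^{-1/2}$. Suppose that $u>0$ and $\|d\|\le\|\xi\|/4$. Suppose also that, for an integer $1\le t\le r/C_0$ with $2t+K\le r$, every region $A$ of $\hat\bR$ has the following properties:
\begin{itemize}
\item[(i)] each pixel of $A$ is within distance $t$ of some $z\in A$ with $|d_z|<\Delta/2$;
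\item[(ii)] at least half of the pixels of $A$ have depth greater than $C_0t$;
\item[(iii)] $4\|d\|^2/\Delta+|\xi(A)|\le\eta u|A|^{3/4}$.
\end{itemize}
Then $\hat m=m^0$ and $\err(\hat\bR)\le8\|d\|^2/\Delta^2$.
\end{lemma}

\begin{proof}
For $x\in A$ choose $z(x)$ as in (i). If $x,x'\in A$ are within distance $K$, then $z(x)$ and $z(x')$ are within distance $r$, and their true gray values differ by less than $\Delta$. By (T1) they lie in the same true region. By (R1), all the $z(x)$ lie in a single true region $R_j^0$. We call $j$ the \emph{label} of $A$.

Let $\hat\mu_A$ be the fitted value on $A$, so that $|\hat\mu_A-\mu_j|<\Delta/2$. A pixel $i\in A\setminus R_j^0$ is within distance $t$ of $R_j^0$, whence $|f_i-\mu_j|\ge\Delta$. It follows that $|d_i|>\Delta/2$ and $|f_i-\mu_j|\le2|d_i|\le4d_i^2/\Delta$. So at most $4\|d\|^2/\Delta^2$ pixels in total carry a wrong label, and (iii) gives
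\begin{equation}\label{mean}
|\hat\mu_A-\mu_j|\le\eta u|A|^{-1/4}.
\end{equation}
It remains to show that each label is used exactly once.

Fix $j$ and take $\Omega$ from (T2). Pixels that meet $\Omega$ have depth greater than $t$, so they belong to regions with label $j$. In particular, the label is used. By (ii), every region $A$ with label $j$ has area at least $|A|/2$ inside $\Omega$. Since $\Omega$ is open and connected, these regions are linked to each other by common edges, and merging all of them produces a candidate.

Suppose that there are at least two such regions, and let $G$ be a largest one. Put $S=\sum_{A\ne G}|A|^{1/2}$, summing over the others. Every edge of $\partial A$ that meets $\Omega$ separates two regions with label $j$. By \eqref{iso}, the merger removes at least
\[
\frac12\sum_{A\ne G}C_0^{-1}(|A|/2)^{1/2}\ge\frac S{3C_0}
\]
boundary edges. It lowers $m\ln n$ by at least $\ln n$ and raises $\frac12\sum\ln|R_\nu|$ by at most $\frac12\ln n$. By \eqref{mean}, it raises $\RSS$ by at most
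\[
\sum_{A\ne G}|A|(\hat\mu_A-\hat\mu_G)^2\le4\eta^2u^2S=\frac{u^2S}{3C_0}.
\]
As $\RSS(\hat\bR)=\|\xi-d\|^2\ge nu^2/2$, the last term of $\MDL$ rises by at most $S/(3C_0)$. Since $\ln3>1$, the merger strictly lowers the criterion, a contradiction.
\end{proof}

Let $H$ be the largest power of two with $4H\le r$. For a cell $Q$ of side $h$, let $Q^+$ be the set of pixels within distance $h$ of $Q$. Call $Q$ \emph{mixed} for $\bR$ if the pixels within distance $2h$ of $Q$ do not all lie in one region of $\bR$.

\begin{lemma}\label{count}
Let $\bR$ be regular, and let $h\le k\le H$ be powers of two. There are at most $CL(\bR)/h$ mixed cells of side $h$, and at most $Ck/h$ of them lie in any cell of side $k$. Each region $A$ meets at most $C|A|/r^2$ cells of side $H$.
\end{lemma}

\begin{proof}
The pixels within distance $3h$ of a mixed cell form a rectangle with sides at most $7h$. By (R2), it contains at least $\rho h^2$ pixels from each of two regions. Join every such pair of pixels by a path that is first horizontal and then vertical. Each path crosses a boundary edge, and no edge is crossed by more than $(7h)^3$ paths. Hence the rectangle contains at least $ch$ boundary edges.

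No pixel lies in more than $49$ of these rectangles, which gives the first bound. The rectangles arising from one cell of side $k$ lie in a ball $B(x,4k)$, so (R3) gives the second. Finally, if $A$ meets a cell $Q$ of side $H$, then $|A\cap Q^+|\ge\rho H^2$, and no pixel lies in more than nine sets $Q^+$.
\end{proof}

We now work on $\{s>0\}$ and put $e_i=(\eps_i-\bar\eps)/s$. Given the multiset of noise values, $e$ is a uniformly random permutation of a vector with mean zero and mean square one. Expectations in the next two lemmas are conditional on this multiset, and the constants do not depend on it.

We use Theorem~4 of Hoeffding (1963): the expectation of a continuous convex function of the sum of a sample without replacement is at most the corresponding expectation for a sample with replacement. The scale-dependent truncation below is in the spirit of Ossiander (1987).

\begin{lemma}\label{cell}
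For each cell $Q$ of side $k\le H$ there are random variables $Y_Q,Z_Q\ge0$, with $EY_Q^4\le Ck^5$ and $EZ_Q^2\le Ck^2$, such that
\[
|e(A\cap Q)|\le Y_Q+Z_Q
\]
for every region $A$ of every regular segmentation.
\end{lemma}

\begin{proof}
For a cell $Q'\subset Q$ of side $h$, put
\[
U_{Q'}=\Bigl|\sum_{i\in Q'}e_i\ind\{|e_i|\le h\}\Bigr|+\sum_{i\in Q'}|e_i|\ind\{h/2<|e_i|\le h\},
\qquad
Z_Q=\sum_{i\in Q}|e_i|\ind\{|e_i|>k\}.
\]
A summand in either sum defining $U_{Q'}$ is bounded by $h$, has second moment at most one, and has mean at most $2/h$ in absolute value. A sum of at most $h^2$ independent copies of it has mean at most $2h$ in absolute value and fourth central moment at most $7h^4$. Hoeffding's theorem gives $EU_{Q'}^4\le Ch^4$. Similarly, the summands of $Z_Q$ have mean at most $1/k$ and second moment at most one, so $EZ_Q^2\le2k^2$.

Decompose $A\cap Q$ into the maximal cells of side at most $k$ that it contains. Let $h(i)$ be the side of the one containing pixel $i$. There are three cases.
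\begin{itemize}
\item If $|e_i|\le h(i)$, then $e_i$ is a term of the first sum in $U_{Q'}$ for that maximal cell $Q'$.
\item If $h(i)<|e_i|\le k$, let $h$ be the power of two with $h/2<|e_i|\le h$. Then $h>h(i)$, so the cell $Q'$ of side $h$ containing $i$ is mixed, and $|e_i|$ is a term of the second sum in $U_{Q'}$.
\item Otherwise $|e_i|$ is a term of $Z_Q$.
\end{itemize}
A maximal cell other than $Q$ has a mixed parent. By Lemma~\ref{count}, at most $Ck/h$ cells of side $h$ are used. H\"older's inequality now gives the asserted bound with
\[
Y_Q=C\sum_{h\le k}\Bigl(\frac kh\Bigr)^{3/4}\Bigl(\sum_{Q'\subset Q\text{ of side }h}U_{Q'}^4\Bigr)^{1/4},
\]
where $h$ runs over powers of two. Finally,
\[
(EY_Q^4)^{1/4}\le C\sum_{h\le k}(k/h)^{5/4}h\le Ck^{5/4}.\qedhere
\]
\end{proof}

\begin{lemma}\label{noise}
Let $n\le r^3$, and let $\bR^0$ be regular.
\begin{itemize}
\item[(a)] Over all regions $A$ of regular segmentations, $\max_A|e(A)|/|A|^{3/4}=O_P\{(n/r^3)^{1/4}\}$.
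\item[(b)] There is a random variable $T$ with $ET\le C\Lambda$ such that $|\langle d,e\rangle|\le\sqrt T\,\|d\|$ whenever $d=g-g^0$, where $g$ is constant on the regions of some regular segmentation and $g^0$ is constant on those of $\bR^0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Summing over all cells of side $H$, we have $\sum Y_Q^4=O_P(nr^3)$ and $\sum Z_Q^2=O_P(n)$. A region $A$ meets at most $C|A|/r^2$ of these cells. By H\"older's inequality, uniformly in $A$,
\[
|e(A)|\le O_P(1)\bigl\{(|A|/r^2)^{3/4}(nr^3)^{1/4}+(|A|/r^2)^{1/2}n^{1/2}\bigr\}.
\]
Now use $|A|\ge\rho r^2$ in the second term.

(b) We use a Whitney decomposition. Let $\mathcal W$ consist of the maximal cells of side at most $H$ that are not mixed for $\bR^0$, and let $J$ be the set of pixels they leave uncovered. Such pixels are mixed cells of side one. By Lemma~\ref{count}, $|J|\le CL(\bR^0)$, and $\mathcal W$ has at most $CL(\bR^0)/h$ cells of each side $h<H$. It has at most $Cn/r^2$ cells of side $H$.

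If $Q\in\mathcal W$ has side $h<H$, then the distance from any pixel of $Q^+$ to the other true regions lies between $h$ and $7h$. So no pixel belongs to more than $36$ of the sets $Q^+$, $Q\in\mathcal W$.

Let $Q\in\mathcal W$ have side $h_Q$. Then $g^0$ is constant on $Q^+$. Each region $A$ that meets $Q$ has at least $\rho h_Q^2$ pixels in $Q^+$, and $d$ takes a single value $d_A$ on them. There are at most $9/\rho$ such regions. Therefore
\[
\Bigl|\sum_{i\in Q}d_ie_i\Bigr|\le(Y_Q+Z_Q)\sum_A|d_A|\le\frac{3(Y_Q+Z_Q)}{\rho h_Q}\Bigl(\sum_{i\in Q^+}d_i^2\Bigr)^{1/2}.
\]
By the Cauchy--Schwarz inequality we may take
\[
T=C\Bigl\{\sum_{i\in J}e_i^2+\sum_{Q\in\mathcal W}(Y_Q+Z_Q)^2/h_Q^2\Bigr\}.
\]
Lemma~\ref{cell} gives
\[
ET\le C\Bigl\{L(\bR^0)+\sum_{h<H}\frac{L(\bR^0)}h\,h^{1/2}+\frac n{r^2}\,r^{1/2}\Bigr\}\le C\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $f$ by $f+\bar\eps$, we may write $y=f+se$. Put $d=\hat f-f$. By (R2), $m^0\le n/(\rho r^2)$, so $\pen(\bR^0)\le C\Lambda$. By (R3), $\Lambda\le Cn/r=o(n)$. Since $\RSS(\bR^0)\le ns^2$, comparing $\hat\bR$ with $\bR^0$ gives
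\[
\|se-d\|^2=\RSS(\hat\bR)\le ns^2\exp\{2\pen(\bR^0)/n\}\le ns^2+Cs^2\Lambda .
\]
Hence $\|d\|^2\le2s\sqrt T\|d\|+Cs^2\Lambda$ by Lemma~\ref{noise}(b), and
\begin{equation}\label{dbound}
\|d\|^2=O_P(s^2\Lambda).
\end{equation}

We check that the hypotheses of Lemma~\ref{merge} hold, with $\xi=se$ and $u=s$, with probability tending to one. By \eqref{dbound}, $\|d\|=o_P(\|\xi\|)$. Let $t$ be the least positive integer with $\rho t^2\Delta^2>4\|d\|^2$. By \eqref{cond} and \eqref{dbound},
\[
\|d\|^2/\Delta^2=o_P(r^3/\Lambda)=o_P(r^2),
\]
so $t=o_P(r)$. Property (i) follows from (R2) and the choice of $t$.

For (ii), let $h$ be the least power of two with $h\ge C_0t$. A pixel of depth at most $C_0t$ lies within distance $h$ of the frame of the image, or in a cell of side $h$ that is mixed for $\bR^0$. By Lemma~\ref{count}, a cell of side $H$ contains at most $Chr$ such pixels. So a region $A$ contains at most $C|A|h/r=o_P(1)|A|$ of them, uniformly in $A$.

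Finally, $\|d\|^2/(\Delta s)=O_P(s\Lambda/\Delta)=o_P(r^{3/2})$ and $|A|\ge\rho r^2$. Together with Lemma~\ref{noise}(a), this gives (iii). The theorem follows from Lemma~\ref{merge} and \eqref{dbound}.
\end{proof}

\subsection{Proofs of Theorem \ref{iid} and Proposition \ref{opt}}

\begin{lemma}\label{lip}
For a Lipschitz image there are $\rho_0,K_0,\delta_0,C_0$ such that the following holds for $\rho\le\rho_0$, $K\ge K_0$, $r\le\delta_0N$ and large $n$. The segmentation $\bR^0$ is regular, (T2) holds, and (T1) holds with $\Delta$ the least jump between domains whose closures meet. At most $Ct\sqrt n$ pixels have depth at most $t$, and in particular $L(\bR^0)\le C\sqrt n$.
\end{lemma}

\begin{proof}
Lipschitz domains satisfy uniform interior and exterior cone conditions, and their boundaries are finite unions of Lipschitz graphs. This gives (R2), (R3) and the bound on depths. Disjoint closures are a positive distance apart, which gives (T1).

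For (T2), let $D$ be one of the domains. Cover $\partial D$ by finitely many charts, in the $k$th of which $D$ lies above a Lipschitz graph in the direction of a unit vector $v_k$. Take smooth functions $\chi_k\ge0$, compactly supported in the charts, whose sum is at most one and equals one near $\partial D$. For small $\tau$, the map
\[
\Phi_\tau(x)=x+\tau\sum_k\chi_k(x)v_k
\]
is a diffeomorphism of the plane with bi-Lipschitz constant at most two. It moves no point by more than $\tau$, so $\Phi_\tau(D)$ contains all points of $D$ at distance greater than $\tau$ from $\partial D$.

In each chart, the height above the graph is comparable to the distance to $\partial D$. Applying the translations $\tau\chi_k(x)v_k$ one after another therefore shows that $\Phi_\tau(\bar D)$ lies in $D$, at distance at least $c\tau$ from $\partial D$.

The relative isoperimetric inequality \eqref{iso} holds in every bounded connected planar Lipschitz domain, with a constant depending on the domain [see Ambrosio, Fusco and Pallara (2000), Chapter~3]. It is scale invariant, and $\Phi_\tau$ changes its constant by a bounded factor. Take for $\Omega$ the scaled copy of $\Phi_\tau(D)$ with $\tau=Ct/N$. By the exterior cone condition, the depth of a pixel and its distance to the scaled boundary are comparable up to a bounded additive error. Thus (T2) holds for large $C$ and $C_0$. Finally, for $t=1$, every pixel of the region is within bounded distance of the connected set $\Omega$, which gives (R1).
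\end{proof}

\begin{proof}[Proof of Theorem \ref{iid}]
Here $\Lambda\asymp\sqrt n$ and $\Delta$ is fixed. In (a), $s^2=O_P(1)$ and Theorem~\ref{main} applies. Under \eqref{tail},
\[
nP(|\eps_1|>n^{3/4})\to0\qquad\text{and}\qquad E\bigl[\eps_1^2\ind\{|\eps_1|\le n^{3/4}\}\bigr]=o(\sqrt n).
\]
Hence $s^2=o_P(\sqrt n)$, and Theorem~\ref{main} gives the first half of (b).

Suppose that \eqref{tail} fails, and fix a large $\kappa$. Along a subsequence, $nP(|\eps_1|>\kappa n^{3/4})$ is bounded away from zero. Also $ns^2\ge\frac12(\max_i|\eps_i|-\min_i|\eps_i|)^2$ and $\min_i|\eps_i|=O_P(1)$. So, along this subsequence, the event $\{s^2\ge\kappa^2\sqrt n/4\}$ has probability bounded away from zero. We work on this event.

The one-region segmentation is a candidate, by admissibility. Its residual sum of squares is $\RSS_1=\|f-\bar f+se\|^2$, where $\|f-\bar f\|^2\le Cn$. Every candidate $\bR$ has a bounded number of regions. By Lemma~\ref{noise}(a), uniformly in $\bR$,
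\[
\RSS_1-\RSS(\bR)\le2\|f-\bar f\|^2+2s^2\sum_{A\in\bR}\frac{e(A)^2}{|A|}\le Cn+s^2O_P(n^{1/4}).
\]
Thus, outside an event of vanishing probability, $\RSS(\bR)\ge ns^2/2$ and
\[
\frac n2\ln\frac{\RSS_1}{\RSS(\bR)}\le\frac{C\sqrt n}{\kappa^2}+O_P(n^{1/4}).
\]
A candidate with two or more regions has a mixed cell of side $H$, so $L(\bR)\ge c\sqrt n$ by Lemma~\ref{count}. Its penalty exceeds that of the one-region segmentation by at least $c\sqrt n$. For large $\kappa$ this forces $\hat m=1$.
\end{proof}

The counterexamples use the following bound. If the image is constant, splitting it into $A$ and $A^c$ lowers $\RSS$ from $ns^2$ by at least $s^2e(A)^2/|A|$. It therefore lowers $\MDL$ by at least
\begin{equation}\label{split}
\frac{e(A)^2}{2|A|}-L(A,A^c)\ln3-\frac32\ln n .
\end{equation}

\begin{proof}[Proof of Proposition \ref{opt}]
(a) Put $q_n=\max(r,\ln n)$ and $t_n^2=(nq_n^3)^{1/2}$. Then $t_n^2/n\to0$ and $t_n^2/q_n^3\to\infty$. Choose a subsequence along which $t_n$ increases and $\sum_kk\,t_{n_k}^2/n_k<1$. Let the noise be symmetric, with $|\eps_1|=t_{n_k}$ with probability $k/n_k$ for each $k$, and $\eps_1=0$ otherwise. Its variance is finite.

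For $n=n_k$, some pixel has $|\eps_i|=t_n$ with probability tending to one. Divide $\Xi$ into a grid of rectangles with sides between $r$ and $2r$, and let $A$ be the rectangle containing the first such pixel. The segmentation $(A,A^c)$ is regular and has at most $8r$ boundary edges. Given the absolute values of the noise, $|\eps(A)|\ge t_n$ with probability at least $1/2$. Moreover $|A|\bar\eps=o_P(t_n)$, and $s$ converges to a positive constant. On this event the first term of \eqref{split} is at least $ct_n^2/q_n^2$, which is of larger order than $q_n$. So \eqref{split} is positive.

(b) Let $R_1^0$ consist of the lowest $\lfloor N/2\rfloor$ rows and an arbitrary subset of the next row, and let the gray values be $0$ and $\Delta$. These segmentations are regular and satisfy (T2) with rectangles $\Omega$. Under the uniform prior on the subset, each of the $N$ pixels of that row is misclassified with probability at least $P\{\eps_1>\Delta/2\}$.
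\end{proof}

\subsection{Proof of Theorem \ref{gauss}}

The proof of (a) is a weighted union bound of the kind used by Barron, Birg\'e and Massart (1999) and, for unknown variance, by Baraud, Giraud and Huet (2009). The point is that the constant $\ln3$ leaves room to spare.

\begin{lemma}\label{kraft}
Summing over all segmentations with $m$ edge-connected regions,
\[
\sum_{\bR}3^{-0.98L(\bR)}\le\frac{(Cn)^{m-1}}{(m-1)!}.
\]
\end{lemma}

\begin{proof}
The boundary edges and the frame of the image form a plane graph whose bounded faces are the regions. Each edge separates two different faces, so there are no bridges. Every component therefore has an ear decomposition beginning with any of its cycles, and we begin with the frame in the component that contains it. By Euler's formula there are $m$ ears in all, counting the initial cycles. Hence $\bR$ is determined by an unordered set of $m-1$ distinct walks of total length $L(\bR)$, each self-avoiding except possibly for its last step.

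After the first step, each further block of three steps of a self-avoiding walk can be chosen in at most $25$ ways, since two of the $27$ nonreversing choices close a unit square. So there are at most $Cn25^{\ell/3}$ possible walks of length $\ell$. As $25^{1/3}<2.925<3^{0.98}$, the sum of $3^{-0.98\ell}$ over all possible walks is at most $Cn$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
(a) We may assume $n\ge800$. For a candidate $\bR$ with $m$ regions, choose a subspace of even dimension $k\le m+2$ that contains $f$ and the indicators of the regions. Let $\Pi_\bR$ be the orthogonal projection onto it. Put $V=\|\eps\|^2$ and $\beta_\bR=\|\Pi_\bR\eps\|^2/V$. Then $\beta_\bR$ has the beta distribution with parameters $k/2$ and $(n-k)/2$. Since $k\le n/200$,
\[
E(1-\beta_\bR)^{-0.495n}=\prod_{j=1}^{k/2}\frac{0.5n-j}{0.005n-j}\le200^{k/2}\le C^m .
\]
By Lemma~\ref{kraft},
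\[
E\sum_\bR \exp\{-0.98\pen(\bR)\}(1-\beta_\bR)^{-0.495n}
\le\sum_{m\ge1}\frac{C^mn^{-0.98m}n^{m-1}}{(m-1)!}=Cn^{-0.98}\exp(Cn^{1/50}).
\]
By Markov's inequality, with probability at least $1-Cn^{-0.98}$ all candidates satisfy
\begin{equation}\label{beta}
-\frac n2\ln(1-\beta_\bR)\le\frac{98}{99}\pen(\bR)+Cn^{1/50}.
\end{equation}
We may also assume that $n\sigma^2/2\le V\le2n\sigma^2$.

Put $d=\hat f-f$ and $W=\|\Pi_{\hat\bR}\eps-d\|^2$. As $d$ lies in the range of $\Pi_{\hat\bR}$,
\[
\RSS(\hat\bR)=V(1-\beta_{\hat\bR})+W\ge V(1-\beta_{\hat\bR})(1+W/V).
\]
Also $\RSS(\bR^0)\le V$. Comparing $\hat\bR$ with $\bR^0$ and using \eqref{beta}, we get
\[
\frac1{99}\pen(\hat\bR)+\frac n2\ln(1+W/V)\le\pen(\bR^0)+Cn^{1/50}=:p .
\]
Since $p\le Cn$, this gives $\pen(\hat\bR)\le99p$ and $W\le C\sigma^2p$. Then \eqref{beta} gives $V\beta_{\hat\bR}\le C\sigma^2p$. Hence $\|d\|^2\le2W+2V\beta_{\hat\bR}\le C\sigma^2p$, which proves (a).

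(b) Candidates have a bounded number of regions, and $\sum_N(N^2)^{-0.98}<\infty$. By (a), Gaussian tail bounds and the Borel--Cantelli lemma, almost surely the following hold for all large $n$:
\[
\|d\|^2\le C\sigma^2\sqrt n,\qquad L(\hat\bR)\le C\sqrt n,\qquad n\sigma^2/2\le V\le2n\sigma^2,
\]
and $|\eps(Q)|\le3\sigma k\sqrt{\ln n}$ for every cell $Q$ of every side $k\le2N$. We apply Lemma~\ref{merge} with $\xi=\eps$.

Call a pixel $x$ of a region $A$ of $\hat\bR$ \emph{bad} if $|d_z|\ge\Delta/2$ for all $z\in A\cap B(x,h)$. A path of bad pixels that reaches distance $w$ from its start contains at least $w/(3h)$ pixels with disjoint balls $B(x,h)$. Such a path forces $\|d\|^2\ge w\rho h\Delta^2/12$. It therefore does not exist for
\[
w=\Bigl\lfloor\frac{12\|d\|^2}{\rho h\Delta^2}\Bigr\rfloor+1\le\frac{C\sqrt n}{C_1}+1 .
\]
For large $C_1$ we have $w<r/3$. Since $A$ is edge-connected and contains a square of side $r$, each of its pixels is within distance $w$ of a pixel of $A$ that is not bad. Thus (i) holds with $t=w+h$. For large $C_1$ and $n$, this $t$ is in the range required by Lemma~\ref{merge}. By Lemma~\ref{lip}, at most $Ct\sqrt n\le r^2/2\le|A|/2$ pixels have depth at most $C_0t$, which gives (ii).

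The plane graph of $\hat\bR$ has length at most $C\sqrt n$ and at most $\hat m$ components. So at most $C\sqrt n/k$ cells of side $k\le2N$ contain a boundary edge. The decomposition of $A$ into maximal cells therefore has at most $C\sqrt n/k$ cells of side $k$. Summing over $k$ gives $|\eps(A)|\le C\sigma\sqrt n\ln^{3/2}n$. Since $|A|^{3/4}\ge cn^{3/4}$, (iii) holds for large $n$, and Lemma~\ref{merge} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{neg}}

In each case we construct a set $A$ such that $(A,A^c)$ is a candidate and beats the one-region segmentation. Let $\sigma^2$ be the noise variance, so that $s\stackrel P\to\sigma$ and $\bar\eps=O_P(n^{-1/2})$.

(a) Put $p=P(\eps_1>5\sigma)$, and let $\delta^2\le p/2$. Let $A$ consist of the pixels in the lower half of the image with $\eps_i>5\sigma$, and a square of side $\lfloor\delta N\rfloor$ in the upper left corner. Up to terms $o_P(n)$,
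\[
|A|\le pn,\qquad e(A)\ge5pn/2,\qquad L(A,A^c)\le2pn .
\]
So \eqref{split} is at least $(25/8-2\ln3)pn-o_P(n)$, and $25/8>2\ln3$.

(b) We use Theorem~5 of Ganguly, Ginsburg and Nam (2024). It provides i.i.d.\ weights $X\ge0$ with $EX^2<\infty$ for which $L_k/k\to\infty$ almost surely. Here $L_k$ is the largest total weight of an up-right path between opposite corners of a $k\times k$ block.

By Fatou's lemma, $EL_k/k\to\infty$. Let the noise have the law of $\min(X,b)-E\min(X,b)$, so that $\sigma^2\le EX^2$. By monotone convergence we can choose $k\ge2$ and then $b$ so that the best path in a $k\times k$ block has expected noise sum at least $20k\sigma$.

Leave the first and last columns of the image free. Starting at the second column, fill the lower half with $J\sim n/\{2(k+2)^2\}$ square tiles of side $k+2$. In each tile, place a $k\times k$ block at the left end, directly above the bottom row. Let $A$ consist of the bottom rows of all tiles, the best paths in all blocks, the first column, and a square of side $\lfloor\delta N\rfloor$ in the upper left corner. Take $\delta$ so small that this square has area at most $Jk$.

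The set $A$ is edge-connected. So is $A^c$: a block pixel off the path reaches the top row of its tile by going up, or by going right and then up, and the top rows lead to the last column. For large $n$ we have $|A|\le5Jk$ and $L(A,A^c)\le20Jk$. The law of large numbers gives $e(A)\ge\{20-o_P(1)\}Jk$. So \eqref{split} is at least $\{40-20\ln3-o_P(1)\}Jk$, and $40>20\ln3$.

(c) Give the lower third of the image to $A$ and the upper third to $A^c$. In the middle third, group the columns into consecutive triples, and give any leftover columns to $A$. The first column of each triple goes to $A$ and the third to $A^c$. A pixel of the second column goes to $A$ exactly when $\eps_i>0$. Both regions are edge-connected and contain squares of side $\lfloor N/4\rfloor$. Moreover,
\[
e(A)=\frac{nE\max(\eps_1,0)}{9\sigma}+o_P(n).
\]
With probability tending to one, the split therefore lowers $\frac n2\ln\RSS$ by at least $cn$. It raises the BIC penalty by $\ln n$ and the AIC penalty by $2$. \qed

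\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ambrosio, L., Fusco, N. and Pallara, D. (2000). \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford Univ. Press.

Aue, A. and Lee, T. C. M. (2011). On image segmentation using information theoretic criteria. \emph{Ann. Statist.} \textbf{39} 2912--2935.

Baraud, Y., Giraud, C. and Huet, S. (2009). Gaussian model selection with an unknown variance. \emph{Ann. Statist.} \textbf{37} 630--672.

Barron, A., Birg\'e, L. and Massart, P. (1999). Risk bounds for model selection via penalization. \emph{Probab. Theory Related Fields} \textbf{113} 301--413.

Bonnerjee, S., Karmakar, S. and Michailidis, G. (2026). Fast localization of anomalous patches in spatial data under dependence. arXiv:2603.27546.

Davis, R. A. and Yau, C. Y. (2013). Consistency of minimum description length model selection for piecewise stationary time series models. \emph{Electron. J. Stat.} \textbf{7} 381--411.

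Demaret, L., Friedrich, F., Liebscher, V. and Winkler, G. (2013). Complexity $L^0$-penalized M-estimation: Consistency in more dimensions. arXiv:1301.5492.

Fan, Z. and Guan, L. (2018). Approximate $\ell_0$-penalized estimation of piecewise-constant signals on graphs. \emph{Ann. Statist.} \textbf{46} 3217--3245.

Ganguly, S., Ginsburg, V. and Nam, K. (2024). Last passage percolation in hierarchical environments. arXiv:2411.08018.

Han, Q. and Wellner, J. A. (2019). Convergence rates of least squares regression estimators with heavy-tailed errors. \emph{Ann. Statist.} \textbf{47} 2286--2319.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

Korostelev, A. P. and Tsybakov, A. B. (1993). \emph{Minimax Theory of Image Reconstruction}. Springer, New York.

Leclerc, Y. G. (1989). Constructing simple stable descriptions for image partitioning. \emph{Int. J. Comput. Vis.} \textbf{3} 73--102.

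Lee, T. C. M. (2000). A minimum description length-based image segmentation procedure, and its comparison with a cross-validation-based segmentation procedure. \emph{J. Amer. Statist. Assoc.} \textbf{95} 259--270.

Madrid Padilla, O. H., Yu, Y. and Rinaldo, A. (2021). Lattice partition recovery with dyadic CART. arXiv:2105.13504.

Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.} \textbf{15} 897--919.

Wang, B. and Zheng, C. (2025). Optimal spatial anomaly detection. arXiv:2510.22330.

Yao, Y.-C. (1988). Estimating the number of change-points via Schwarz' criterion. \emph{Statist. Probab. Lett.} \textbf{6} 181--189.

Yu, Y., Madrid Padilla, O. H. and Rinaldo, A. (2022). Optimal partition recovery in general graphs. In \emph{Proceedings of AISTATS 2022}. arXiv:2110.10989.

Zhu, S. C. and Yuille, A. (1996). Region competition: Unifying snakes, region growing, and Bayes/MDL for multiband image segmentation. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} \textbf{18} 884--900.

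\endgroup
\end{document}
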